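\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\epsilon}
\newenvironment{pf}{\noindent Proof.\quad}{\hfill$\square$\medskip}

\begin{document}
\title{Universality of large gap asymptotics at the hard edge\\ for matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The large $s$ form of the hard edge gap probability has been derived for Laguerre ensembles, using their explicit eigenvalue density. We show that it holds for $X^\dagger X$ whenever $X$ is a square or nearly square matrix with independent, identically distributed subgaussian entries, real ($\beta=1$) or complex ($\beta=2$). Random sign matrices are included. The probability of no eigenvalue in $[0,s/4N]$ is proved to be $\exp(-(1+o(1))\beta s/8)$ throughout the range $1\ll s\ll N^2$. This range is optimal, and the subgaussian assumption is necessary. Equivalently, the least singular value exceeds $t/\sqrt N$ with probability $\exp(-(1+o(1))\beta t^2/2)$ for $1\ll t\ll N$. For $s$ up to a small power of $N$, we prove that the gap probability is asymptotic to its hard edge limit, so that the constant term is universal as well.
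\end{abstract}

\section{Introduction}
Spacing distributions in random matrix theory owe their usefulness to universality: they are computed for a Gaussian model and then applied to spectra which are far from Gaussian. Their large distance asymptotics have been studied since Dyson's log-gas calculation \cite{Dy62}; see the reviews \cite{Fo12,FRS26}. The derivations rest on an explicit eigenvalue density, or on an equivalent tridiagonal model. Whether the asymptotic laws are themselves universal is a separate question. They concern exponentially rare events, whereas universality theorems have additive errors which are powers of the matrix size. Our purpose is to answer this question at the hard edge.

Let $\xi$ be a real random variable with mean zero and variance one. We assume it is subgaussian, meaning that $\E e^{u\xi}\le e^{Cu^2}$ for some $C$ and all real $u$. Let $X$ be an $n\times N$ matrix, $n\ge N$, with independent entries. These are distributed as $\xi$ in the case $\beta=1$, and as $(\xi+i\xi')/\sqrt2$, with $\xi'$ an independent copy of $\xi$, in the case $\beta=2$. Write
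$$
H_N(k;s)=\Pr\big(X^\dagger X\ \text{has at most $k$ eigenvalues in}\ [0,s/4N]\big).
$$
When $\xi$ is Gaussian the eigenvalue density is proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N\lambda_l^{\beta a/2}e^{-\beta\lambda_l/2}\prod_{j<l}|\lambda_l-\lambda_j|^\beta,\qquad a=n-N+1-2/\beta .
\end{equation}
With $n-N$ fixed, $H_N(k;s)$ then converges to $H^{\rm hard}(k;s)=\sum_{l=0}^kE^{\rm hard}_\beta(l;(0,s);\beta a/2)$, in the notation of \cite{Fo13}. This is the tail of the distribution of the $(k+1)$-th smallest eigenvalue, the quantity which is compared with lattice QCD data. For $k=0$, $n=N$ it also governs the condition number of $X$ \cite{Ed88}.

For $s\to\infty$ one has
\begin{equation}\label{as}
E^{\rm hard}_\beta(0;(0,s);\beta a/2)\sim\tau^{\rm hard}_{\beta a/2,\beta}\;s^{-\beta a(a-1)/8-a/4}\,e^{-\beta s/8+\beta a\sqrt s/2}.
\end{equation}
This form was obtained in \cite{Fo94,CM94}, and proved for general parameters, without the value of the constant, in \cite{RRZ11}. The constant was evaluated for $\beta=2$ in \cite{DKV11,Eh10}, and for $\beta a/2\in\mathbb Z_{\ge0}$ by Forrester \cite{Fo13}. The latter work also gives a large deviation formula at finite $N$, and predicts the constant in general in terms of the Barnes double gamma function.

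Much less is known when $\xi$ is not Gaussian. Tao and Vu \cite{TV10} proved universality at the hard edge with an additive error ${\rm O}(N^{-c})$, which carries (\ref{as}) over only for $s\le c\log N$. At the soft edge, the small deviation estimates of \cite{EX23} are likewise confined to a logarithmic range. Beyond this range one has upper bounds for the least singular value $\sigma_{\min}(X)$ of a square matrix. Rudelson and Vershynin \cite{RV08} bounded $\Pr(\sigma_{\min}>t/\sqrt N)$ by $Ct^{-1}\log t+e^{-cN}$. The best general bound known to us is $Ce^{-ct}$, due to Nguyen and Vu \cite{NV18} and Wei \cite{We17}. Here $s=4t^2$, so (\ref{as}) suggests $e^{-\beta t^2/2}$. It is not obvious that this should be correct for very large $t$, since large deviations of random matrices often depend on the law of the entries \cite{BC14,GH20}. We prove that it is.

\begin{thm}\label{T1}
Let $N\to\infty$, with $s,k,n$ varying so that $s\to\infty$, $s=o(N^2)$ and $k+n-N=o(\sqrt s)$. Then
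$$
\log H_N(k;s)\sim-{\beta s\over8}.
$$
In particular, for square matrices and $1\ll t\ll N$,
\begin{equation}\label{main}
\Pr\big(\sigma_{\min}(X)>t/\sqrt N\big)=\exp\big(-(1+o(1))\beta t^2/2\big).
\end{equation}
\end{thm}

The range cannot be enlarged, since for entries $\pm1$ the probability in (\ref{main}) is zero once $t\ge N$. We will see too that (\ref{main}) holds throughout this range only if $\xi$ is subgaussian. For smaller $s$ the whole of (\ref{as}) is universal.

\begin{thm}\label{T2}
There is an absolute constant $c_0>0$ such that, for fixed $k$ and $n-N$,
$$
\lim_{N\to\infty}\ \sup_{1\le s\le N^{c_0}}\Big|{H_N(k;s)\over H^{\rm hard}(k;s)}-1\Big|=0.
$$
\end{thm}

For example, for a square matrix of random signs the probability in (\ref{main}) is asymptotic to Edelman's function $e^{-t^2/2-t}$ \cite{Ed88} when $t$ is at most a small power of $N$. We have not optimized $c_0$, and make no claim about subleading terms for larger $s$.

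As in \cite{TV10}, we condition on all but a few columns of $X$ and compare the remaining ones with Gaussian vectors. The new task is to do this on events of probability $e^{-cs}$, with $s$ as large as $o(N^2)$. In Section 2 we obtain the necessary estimates for the conditioned columns. Section 3 gives the Gaussian comparison, with exponentially small errors. These are combined in Section 4 to prove the two theorems.

\section{Adding one column at a time}
Until Section 4.5 the matrix $X$ is square. Constants $c,C>0$ depend only on the law of $\xi$ and may change from line to line. Hermitian matrices are ordered as quadratic forms, $P_\cE$ denotes orthogonal projection onto $\cE$, and $\|\cdot\|$, $\|\cdot\|_2$ are the operator and Hilbert--Schmidt norms. For a column $x$ of $X$ and a fixed matrix $F\ge0$, the Hanson--Wright inequality \cite{RV13} gives
\begin{equation}\label{HW}
\Pr\big(|x^\dagger Fx-\Tr F|>u\big)\le2\exp\Big(-c\min\Big({u^2\over\|F\|\Tr F},{u\over\|F\|}\Big)\Big).
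\end{equation}

Let $X_j$ consist of the first $j$ columns of $X$, and let $x$ be the next column. Put $W_j=X_j^\dagger X_j$. Throughout, $j$ and $\nu$ are related by $\nu=N-j$. Write $X_jX_j^\dagger=\sum_{i=1}^j\lambda_iu_iu_i^\dagger$ with $u_i$ orthonormal, and let $P=1-\sum u_iu_i^\dagger$, a projection of rank $\nu$. For real $w$ with $W_j+w>0$ define
$$
\varphi_j(w)=1+\Tr(W_j+w)^{-1},\qquad\psi_j(w)=\Tr(W_j+w)^{-2}.
$$
By the Schur complement formula, $b=\det(W_{j+1}+w)/\det(W_j+w)$ and its $w$-derivative are
\begin{equation}\label{b}
b=w+|Px|^2+\sum_i{w\over\lambda_i+w}|u_i^\dagger x|^2,\qquad b'=1+\sum_i{\lambda_i\over(\lambda_i+w)^2}|u_i^\dagger x|^2 .
\end{equation}
Moreover $W_{j+1}+w>0$ if and only if $b>0$, and then $\varphi_{j+1}(w)=\varphi_j(w)+b'/b$. Conditionally on $X_j$,
$$
\E b=\nu+w\varphi_j(w),\qquad\E b'=\varphi_j(w)-w\psi_j(w).
$$
We will also use the convexity inequality
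\begin{equation}\label{cx}
\varphi_j(w-h)\ge\varphi_j(w)+h\psi_j(w)\qquad(h\ge0,\ W_j+w-h>0).
\end{equation}

The first result controls $\varphi_{N-L}$ near the origin. Part (a) lets $w$ drift as columns are added, in the spirit of the method of characteristics \cite{SW19}. Part (b) is a form of the barrier method of \cite{BSS12,SV13}.

\begin{prop}\label{P1}
Let $\ep>0$ be sufficiently small, $L_0(\ep)\le L\le N$, and $w_L=\ep L^2/N$. Then
\begin{align*}
{\rm(a)}\quad&\Pr\big(\varphi_{N-L}(w_L)<(1-7\ep)N/L\big)\le e^{-c\ep^3L^2},\\
{\rm(b)}\quad&\Pr\big(W_{N-L}>w_L\ \text{and}\ \varphi_{N-L}(-w_L)\le e^{13\sqrt\ep}N/L\big)\ge e^{-L}.
\end{align*}
\end{prop}

\begin{pf}
For $L\le\nu\le N$ put $\rho_\nu=\ep\sqrt{L\nu}$ and $w_\nu=\rho_\nu\nu/N$.

(a) Let $\phi_\nu=\varphi_j(w_\nu)$ and $y_\nu=\nu\phi_\nu/N$. Then $y_N=1$ and $w_\nu\phi_\nu=\rho_\nu y_\nu$. Evaluate $b,b',\psi_j$ at $w_\nu$. We have $w_\nu-w_{\nu-1}\ge w_\nu/\nu$, and $\psi_{j+1}\ge\psi_j$ by interlacing. Hence (\ref{cx}) gives
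\begin{equation}\label{inc}
\phi_{\nu-1}\ge\phi_\nu+{b'\over b}+{w_\nu\psi_j\over\nu}\ge\phi_\nu+{b'+w_\nu\psi_j\over\max(b,\nu)} .
\end{equation}
If $1/2\le y_\nu\le2$, let $\zeta_\nu$ be the least $\zeta\in[0,1]$ with $b'\ge\E b'-\zeta\phi_\nu$ and $b\le(1+\zeta)\E b$, taking $\zeta_\nu=1$ if there is none. Otherwise put $\zeta_\nu=0$. The quadratic forms in $b$ and $b'$ have norms at most $1$ and $1/w_\nu$. So (\ref{HW}) gives $\Pr(\zeta_\nu>u\,|\,X_j)\le4e^{-cu^2\rho_\nu}$, and therefore
$$
\E(e^{\theta\zeta_\nu}\,|\,X_j)\le\exp(C\theta\rho_\nu^{-1/2}+C\theta^2\rho_\nu^{-1}),\qquad\theta\ge0.
$$
It follows that
$$
\E\exp\Big(\theta\sum_{\nu>L}\zeta_\nu/\nu\Big)\le\exp\big(C\theta(\ep L)^{-1/2}+C\theta^2/(\ep L^2)\big).
$$
Thus $\sum\zeta_\nu/\nu\le\ep$ outside an event of probability $e^{-c\ep^3L^2}$.

For $1/2\le y_\nu\le2$, the last term in (\ref{inc}) is at least $(1-2\zeta_\nu-2\rho_\nu/\nu)\phi_\nu/\nu$. For $y_\nu>2$ we have $y_{\nu-1}\ge1$. So whenever $y_\nu\ge1/2$,
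$$
\min(y_{\nu-1},1)\ge\min(y_\nu,1)-{2\zeta_\nu\over\nu}-{2\rho_\nu+1\over\nu^2}.
$$
The last terms sum to at most $5\ep$. By induction $y_\nu\ge1-7\ep$ for all $\nu\ge L$.

(b) Now let $\phi_\nu=\varphi_j(-w_\nu)$, $y_\nu=\nu\phi_\nu/N$ and $\eta_\nu=\sqrt{\rho_\nu/\nu}=\sqrt\ep\,(L/\nu)^{1/4}$. Suppose $W_j>w_\nu$ and $y_\nu\le2$. Put $w=w_{\nu-1}$ and evaluate $b,b',\varphi_j,\psi_j$ at $-w$. Since $w_\nu-w\ge3w/(2\nu)$, (\ref{cx}) gives $\varphi_j+3w\psi_j/(2\nu)\le\phi_\nu$. Also $b=|Px|^2-w-x^\dagger Bx$, where $B\ge0$ and $w+\Tr B=w\varphi_j\le2\eta_\nu^2\nu$. By (\ref{HW}), the event $b\ge(1-\eta_\nu)\nu$ fails with conditional probability at most $2e^{-c\rho_\nu}+2e^{-c/\eta_\nu}\le\eta_\nu^8$.

Let $Q$ be the law obtained by drawing each column conditionally on this event, stopping if $y_\nu$ exceeds $2$. The density of $Q$ is at most $\prod_{\nu>L}(1-\eta_\nu^8)^{-1}\le e^{L/2}$. Under $Q$ we have $W_{j+1}>w_{\nu-1}$, and
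$$
\E_Q(\phi_{\nu-1}\,|\,X_j)\le\varphi_j+{\varphi_j+w\psi_j\over\nu(1-\eta_\nu)^2}\le\phi_\nu\Big(1+{1+3\eta_\nu\over\nu}\Big).
$$
Hence $\E_Q(y_{\nu-1}|X_j)\le y_\nu(1+3\eta_\nu/\nu)$. As $\sum_{\nu>L}3\eta_\nu/\nu\le12\sqrt\ep$, the final value of the stopped process has mean at most $e^{12\sqrt\ep}$. With $Q$-probability at least $1-e^{-\sqrt\ep}$ it is at most $e^{13\sqrt\ep}<2$, and so equals $y_L$. This proves (b).
\end{pf}

We next record a standard macroscopic estimate. Let $R_j^\delta=\delta^2N(X_jX_j^\dagger+\delta^2N)^{-1}$.

\begin{lemma}\label{L1}
For $\delta>0$ there is $c_\delta>0$ such that, for large $N$ and outside an event of probability $e^{-c_\delta N^2}$, we have $\Tr R_j^\delta\le\nu+2\delta N$ for all $j$.
\end{lemma}

\begin{pf}
The matrix $R^\delta_j-R^\delta_N$ has rank at most $\nu$ and norm at most $1$, so it suffices to take $j=N$. Then the trace is the sum of $f(u)=\delta^2/(u^2+\delta^2)$ over the singular values of $X/\sqrt N$. By the quarter circle law its mean is at most $(\delta+o(1))N$. Since $f$ is a difference of even convex Lipschitz functions, for bounded entries a deviation $\delta N/4$ has probability at most $e^{-c_\delta N^2}$ \cite{GZ00}. In general let $X'$ be obtained by truncating $\xi$ at a large fixed level. This changes the trace by at most $\|f'\|_\infty\|X-X'\|_2$. By Cram\'er's theorem, the latter is below $\delta N/4$ both in mean and outside an event of probability $e^{-c_\delta N^2}$.
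\end{pf}

Call a subspace $\cE$ \emph{$(m,\ep)$-flat} if $\sum_{i\in I}|v_i|^2\le\ep^2|v|^2$ for all $v\in\cE$ and all sets $I$ of at most $m$ coordinates. For $v$ in such a subspace, every coordinate other than the $m$ largest has modulus at most $\ep|v|/\sqrt m$. A single localized null vector can occur with probability $e^{-CN}$, which is not negligible when $s\gg N$. We therefore allow some exceptional directions.

\begin{prop}\label{P2}
For every $\ep>0$ there are $\gamma,c'>0$ with the following property. Let $N$ be large, $1\le L,r\le\gamma N$, $m=\lceil6\gamma N\rceil$ and $A=X_{N-L}$. Outside an event of probability $e^{-c'rN}$, every subspace $\cE$ on which $|A^\dagger v|\le\gamma\sqrt N|v|$ has dimension at most $m$, and contains an $(m,\ep)$-flat subspace of codimension less than $r$.
\end{prop}

\begin{pf}
Put $\ep_1=\ep^2/8$, $R_j=R_j^\delta$ and $d_\nu=\nu+2\delta N$. Fix a subspace $\cF$ of dimension $r$ and let $f_j=\Tr P_\cF R_j$. We first show that for $\delta$ small and $L,r\le\delta N$,
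\begin{equation}\label{fix}
\Pr\big(f_{N-L}\ge\ep_1r\ \text{and}\ \Tr R_j\le d_\nu\ \text{for all }j\big)\le e^{-\delta Nr}.
\end{equation}
The rank one update formula gives
$$
f_j-f_{j+1}={|P_\cF R_jx|^2\over\delta^2N+x^\dagger R_jx}\ge0 .
$$
Put $\zeta_j=0$ if $f_j\ge\ep_1r$ and $\Tr R_j\le d_\nu$, but one of the inequalities
$$
|P_\cF R_jx|^2\ge\ep_1^2r/2,\qquad x^\dagger R_jx\le2d_\nu
$$
fails. Otherwise put $\zeta_j=1$. When $f_j\ge\ep_1r$ we have $\|P_\cF R_j\|_2^2\ge f_j^2/r\ge\ep_1^2r$. By (\ref{HW}) and the Paley--Zygmund inequality, the first inequality then fails with probability at most $\min(2e^{-c\ep_1^2r},1-c)$. The second fails with probability at most $2e^{-c\delta N}$. So for large $N$, $\Pr(\zeta_j=0|X_j)\le e^{-c_1r}$, and
$$
\E(e^{-c_1r\zeta_j}\,|\,X_j)\le1-(1-e^{-c_1r})^2\le e^{-c_2r}.
$$
Here $c_1,c_2>0$ depend on $\ep$ but not on $\delta$.

On the event in (\ref{fix}) we have $r\ge f_0-f_{N-L}\ge(\ep_1^2r/6)\sum_{\nu>L}\zeta_j/d_\nu$. On the other hand $\sum_{\nu>L}1/d_\nu\ge\log(1/4\delta)$. Apply Jensen's inequality at each step, with exponent $\delta N/d_\nu\le1$. This bounds the probability in (\ref{fix}) by
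$$
\exp\big(\delta Nr[\,6c_1/\ep_1^2-c_2\log(1/4\delta)\,]\big),
$$
which proves (\ref{fix}).

Now let $\gamma\le\delta$. The hypothesis on $\cE$ says that $P_\cE(R^\gamma_{N-L})^{-1}P_\cE\le2$. Hence $P_\cE\le2R^\gamma_{N-L}\le2R^\delta_{N-L}$, and Lemma \ref{L1} gives $\dim\cE\le m$. Suppose no subspace of codimension less than $r$ in $\cE$ is flat. We can then choose, one at a time, orthonormal $v_1,\dots,v_r\in\cE$, each having norm more than $\ep$ on some $m$ coordinates.

Take a $1/2$-net of the unit sphere on each set of $m$ coordinates. The union of these nets has at most $\binom Nm5^{2m}\le e^{\delta N/2}$ elements, if $\gamma$ is small. It contains $z_1,\dots,z_r$ with $|z_l^\dagger v_l|\ge\ep/2$. Any $r$-dimensional $\cF$ containing the $z_l$ then has $\Tr P_\cF P_\cE\ge\ep^2r/4$, and so $f_{N-L}\ge\ep_1r$. Fixing one such $\cF$ for each $r$-tuple, the result follows from (\ref{fix}), Lemma \ref{L1} and a union bound.
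\end{pf}

\section{Gaussian approximation on flat subspaces}
Let $x$ be a column of $X$, and $g$ a standard Gaussian column over the same field. In the proofs of this section we split complex vectors into real and imaginary parts. This preserves flatness, and changes dimensions, traces and norms by constant factors. It thus suffices to treat real entries and subspaces of dimension at most $2m$.

\begin{lemma}\label{L2}
Let $\cE$ be real and $(m,\ep)$-flat, with $\dim\cE\le2m$. Let $J$ contain each coordinate independently with probability $p$, and let $P_J$ be the coordinate projection. As an operator on $\cE$, $\Gamma=P_\cE P_JP_\cE$ satisfies $\Pr(\|\Gamma-p\|>6\ep)\le2e^{-3m}$.
\end{lemma}

\begin{pf}
For a unit vector $v\in\cE$, the $m$ largest coordinates contribute at most $\ep^2$ to $|v^\dagger(\Gamma-p)v|$. The others satisfy $\sum v_i^4\le\ep^2/m$. By Hoeffding's inequality they contribute more than $2\ep$ with probability at most $2e^{-8m}$. Now use a $1/4$-net with at most $9^{2m}$ elements.
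\end{pf}

The following coupling uses the martingale embedding idea of \cite{EMZ20}.

\begin{prop}\label{P3}
For all $\eta,K>0$ there are $\ep,K'>0$ with the following property. Let $L\ge1$, $m\ge K'L$, and let $\cE$ be $(m,\ep)$-flat with $\dim\cE\le m$. Let $F\ge0$ be supported on $\cE$, with $\|F\|\le1$ and $\Tr F\le2L$. Then $x$ and $g$ can be coupled so that
$$
\Pr\big((x-g)^\dagger F(x-g)>\eta L\big)\le e^{-KL}.
$$
\end{prop}

\begin{pf}
Rescaling $L$, assume $\Tr F\le L$. By Skorokhod's theorem write $x_i=Z_i(\tau_i)$, where the pairs $(Z_i,\tau_i)$ are independent copies of a Brownian motion and a stopping time of mean $1$. Let $p_u=\Pr(\tau_1>u)$, and let $\Gamma_u$ be the operator of Lemma \ref{L2} for $J=\{i:\tau_i>u\}$. The martingale $S_u=P_\cE(Z_i(u\wedge\tau_i))_i$ has bracket $\int\Gamma_u\,du$. So on an enlarged probability space $dS=\Gamma_u^{1/2}d\tilde Z$, with $\tilde Z$ a standard Brownian motion in $\cE$.

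Since $\int_0^\infty p_u\,du=1$, we can take $P_\cE g=\int_0^\infty\sqrt{p_u}\,d\tilde Z$, and complete $g$ independently. For any $u_0>0$ we then have $P_\cE(x-g)=e_1+e_2-e_3$, where
\begin{equation}\label{e123}
e_1=\int_0^{u_0}(\Gamma_u^{1/2}-\sqrt{p_u})\,d\tilde Z,\quad e_2=P_\cE\big(x_i-Z_i(u_0\wedge\tau_i)\big)_i,\quad e_3=\int_{u_0}^\infty\sqrt{p_u}\,d\tilde Z .
\end{equation}
Lemma \ref{L2} gives $\E e^{m\|\Gamma_u-p_u\|}\le3e^{6\ep m}$. By Jensen's inequality,
\begin{equation}\label{G}
\mathcal G=\Big\{\int_0^{u_0}\|\Gamma_u-p_u\|\,du\le7\ep u_0\Big\}\quad\text{satisfies}\quad\Pr(\mathcal G^c)\le3e^{-\ep m}.
\end{equation}
On $\mathcal G$, the bracket of $v\cdot e_1$ is at most $7\ep u_0|v|^2$. Hence $\E(e^{v\cdot e_1};\mathcal G)\le e^{4\ep u_0|v|^2}$.

The vector $e_3$ is Gaussian with covariance $\omega=\int_{u_0}^\infty p_u\,du$. The variables $x_i-Z_i(u_0\wedge\tau_i)$ are independent and centred, with variance $\omega$. They are subgaussian uniformly in $u_0$, because $Z_i(u_0\wedge\tau_i)$ is a conditional expectation of $x_i$. Their log-Laplace transform at $h$ is therefore at most $Ch^2$ for all $h$, and at most $C\sqrt\omega\,h^2$ for $|h|\le1$. By flatness,
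$$
\E e^{v\cdot e_2}\le\exp\big(C(\sqrt\omega+\ep^2)|v|^2\big)\qquad(v\in\cE,\ |v|\le\sqrt m).
$$
Given $\theta>0$, choose $u_0$ large and then $\ep$ small. H\"older's inequality gives
\begin{equation}\label{lap}
\E\big(e^{v\cdot(x-g)};\mathcal G\big)\le e^{\theta|v|^2}\qquad(v\in\cE,\ |v|\le\sqrt m/3).
\end{equation}

Let $y=F^{1/2}(x-g)$, and let $h$ be an independent standard Gaussian vector. For fixed $y$, we have both $h\cdot y\ge\sqrt L|y|$ and $|F^{1/2}h|\le4\sqrt L$ with probability at least $e^{-4L}$. To see this, require the component of $h$ along $y$ to lie in $[\sqrt L,2\sqrt L]$, and apply Markov's inequality to the rest. Now integrate (\ref{lap}) with $v=\alpha F^{1/2}h$ over $\{|F^{1/2}h|\le4\sqrt L\}$, which is permitted for $K'$ large. This gives
$$
\Pr(|y|^2>\eta L,\ \mathcal G)\le\exp\big(4L-\alpha\sqrt\eta\,L+16\theta\alpha^2L\big).
$$
Take $\alpha=(K+6)/\sqrt\eta$ and $\theta=1/(16\alpha^2)$, and add (\ref{G}).
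\end{pf}

This controls the error on average over about $L$ directions. To keep an interval entirely free of eigenvalues we must also control it in individual directions. The next result does so at a small cost in probability.

\begin{prop}\label{P4}
For all $\eta,K>0$ there are $\ep,K'>0$ with the following property. Let $L\ge K'$, $m\ge K'L$, and let $\cE$ be $(m,\ep)$-flat with $\dim\cE\le m$. Let $F\ge0$ be supported on $\cE$, with $\Tr F\le1$. If $\cS\subset\cE$ is compact and $q=\Pr(P_\cE g\in\cS)\ge e^{-KL}$, then
$$
\Pr\Big(\min_{z\in\cS}(x-z)^\dagger F(x-z)\le\eta\Big)\ge q\,e^{-\eta L}.
$$
\end{prop}

\begin{pf}
Reserve each coordinate independently with a small probability $\kappa$. Let $J$ be the reserved set, and write $x=x'+x''$ with $x''=P_Jx$. Let $\Pi$ project onto the $L$ leading eigenvectors of $F$ in $\cE$, or onto $\cE$ if $\dim\cE<L$. Put $F_1=F(1-\Pi)$, so that $\|F_1\|\le1/L$, and put $F'=\Pi+LF_1$.

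Apply Proposition \ref{P3} to $x'/\sqrt{1-\kappa}$ and $F'$, with $\kappa^2,K+1$ in place of $\eta,K$. Realize $g$ as a function of $x'$ and of independent randomness, and let $e=x'-g$. By (\ref{HW}), $g^\dagger F'g\le C_KL$ outside an event of probability $e^{-(K+1)L}$. Together with Lemma \ref{L2}, this shows that with probability at least $q/2$,
\begin{equation}\label{st}
P_\cE g\in\cS,\qquad e^\dagger F'e\le C_K\kappa^2L,\qquad\kappa/2\le P_\cE P_JP_\cE\le3\kappa/2\ \text{ on }\cE .
\end{equation}
Here $C_K$ does not depend on $\kappa$. Condition on $(J,x',g)$ satisfying (\ref{st}). The reserved coordinates are still independent copies of $\xi$.

Let $\chi$ be a bounded function with $\E\chi(\xi)=0$ and $\E\xi\chi(\xi)=1$, for instance a multiple of ${\rm sgn}\,\xi-\E\,{\rm sgn}\,\xi$. We claim there is a vector $\mu$ supported on $J$ with
\begin{equation}\label{mu}
\Pi\mu=-\Pi e,\qquad|\mu_i|\le1/\|\chi\|_\infty,\qquad|\mu|^2\le C_K\kappa L .
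\end{equation}
This is a Kashin representation in the sense of \cite{LV10}. We may assume $\Pi e\ne0$. Let $h(0)=0$, and let $h'(u)$ be $u$ clipped at $\pm1/\|\chi\|_\infty$. Minimize $\sum_{i\in J}h(v_i)+v\cdot e$ over $v$ in the range of $\Pi$ with $|v|\le\varrho=7|\Pi e|/\kappa$. Since $\varrho\le C_K\sqrt L$, all but the $m$ largest coordinates of $v$ lie in the quadratic range of $h$. On the sphere $|v|=\varrho$ the function is therefore at least
$$
\tfrac12(\kappa/2-\ep^2)\varrho^2-\varrho|\Pi e|>0 .
$$
So the minimum is interior. At the minimizer, $\mu_i=h'(v_i)$ for $i\in J$ satisfies (\ref{mu}), using $|\mu|^2\le3\kappa\varrho^2/2$.

Tilt the law of $x''$ by the density $\prod_{i\in J}(1+\mu_i\chi(x_i))$, whose second moment is at most $e^{C|\mu|^2}$. Under the tilt, $\zeta=x''-\mu$ has independent centred coordinates of variance at most $2$. So $\zeta^\dagger F\zeta$ has mean at most $3\kappa$, and is at most $6\kappa$ with probability at least $1/2$. By Cauchy--Schwarz, this event has untilted probability at least $\frac14e^{-C_K\kappa L}$.

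On this event, $x-g=(e+\mu)+\zeta$ with $\Pi(e+\mu)=0$. Hence
$$
(x-g)^\dagger F(x-g)\le4e^\dagger F_1e+4|\mu|^2/L+12\kappa\le C_K\kappa .
$$
It remains to choose $\kappa$ small.
\end{pf}

\section{Large gap asymptotics}
\subsection{Strategy}
Put $s=4t^2$ and $\Lambda=t^2/N$. Deleting $n-N$ rows of $X$ decreases $X^\dagger X$ by a matrix of rank at most $n-N$. So for Theorem \ref{T1} it suffices to treat square matrices, proving the upper bound for $k=o(t)$ and the lower bound for $k=0$.

The complex Gaussian case indicates how to proceed. There $W_N$ has density proportional to $e^{-\Tr W_N}$ on the positive cone. The shift by $\Lambda$ used in \cite{Fo94,Fo13}, together with Bayes' formula, gives
\begin{equation}\label{ex}
\Pr(W_N>\Lambda\,|\,X_j)=e^{-\nu\Lambda}\det(1-\Lambda W_j^{-1})^\nu\qquad(W_j>\Lambda).
\end{equation}
At $\nu=L=Mt$, with $M$ a large constant, we have $\Tr W_j^{-1}\approx N/L$. Then (\ref{ex}) is already close to $e^{-t^2}$. Thus the gap is produced by the last $L$ columns, and Proposition \ref{P1} supplies what we need about the others. For the upper bound we replace these $L$ columns by Gaussian ones. For the lower bound we add them one at a time, tracking the determinant in (\ref{ex}). We write $X=[A,Y]$ with $A=X_{N-L}$.

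\subsection{Upper bound}
The replacement creates errors of small rank. We therefore need a version of the shift argument which tolerates them.

\begin{lemma}\label{L3}
Let $W=G^\dagger G$ with $G$ an $L\times L$ standard Gaussian matrix. Let $0\le T\le L$ be a fixed Hermitian matrix, and $0<\delta<1/4$. For large $L$, the probability that $W-T+\delta L$ has at most $\delta L$ negative eigenvalues is at most $\exp(-\frac\beta2\Tr T+C\delta L^2)$.
\end{lemma}

\begin{pf}
For $\beta=1$ add a row to $G$, which only enlarges the event. In both cases $W$ now has density proportional to $e^{-\beta\Tr W/2}$ on the positive cone. Change variables to $(W-T+\delta L)/L\ge-1$ and pass to its eigenvalues. The probability is then at most $e^{-\beta\Tr T/2+\beta\delta L^2/2}\sum_{q\le\delta L}I_q/I_0$, where
$$
I_q=\binom Lq\int_{[-1,0]^q\times[0,\infty)^{L-q}}e^{-\beta L\sum u_i/2}\prod_{i<l}|u_i-u_l|^\beta\,du .
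$$
For $-1\le u\le0\le u'$ we have $|u-u'|\le e^{u'}$. So $I_q\le L^qe^{\beta qL/2}S_{L-q}(\beta(L-2q)/2)$, where $S_p(\alpha)$ is the Laguerre form of the Selberg integral \cite[Prop.~4.7.3]{Fo10},
\begin{align*}
S_p(\alpha)&=\int_{[0,\infty)^p}e^{-\alpha\sum u_i}\prod_{i<l}|u_i-u_l|^\beta\,du\\
&=\alpha^{-p-\beta p(p-1)/2}\prod_{i=0}^{p-1}{\Gamma(1+(i+1)\beta/2)\Gamma(1+i\beta/2)\over\Gamma(1+\beta/2)} .
\end{align*}
Replacing $L-2q$ by $L$ in the argument costs a factor $e^{CqL}$. By Stirling's formula, $S_p(\beta L/2)\le e^{CL}S_{p+1}(\beta L/2)$ for $L/2\le p<L$. Hence $I_q/I_0\le e^{CqL}$.
\end{pf}

\begin{prop}\label{P5}
If $t\to\infty$, $t=o(N)$ and $k=o(t)$, then $\limsup t^{-2}\log H_N(k;4t^2)\le-\beta/2$.
\end{prop}

\begin{pf}
Choose in turn $\ep$ small, $M$ large and $\delta$ small. Put $L=\lceil Mt\rceil$ and $w=\ep L^2/N$. Proposition \ref{P3} with $\eta=\delta^3$, $K=2/\delta$ specifies a flatness parameter, and for this Proposition \ref{P2} specifies $\gamma$ and $m$. Note that $m/L\to\infty$. Condition on an $A$ outside the exceptional events of Proposition \ref{P1}(a) and of Proposition \ref{P2} with $r=\lceil\delta L\rceil$. Let $P,\lambda_i,u_i$ refer to $A$.

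Write $A=\sum\sqrt{\lambda_i}\,u_iv_i^\dagger$ with $v_i$ orthonormal. Choose $c_i$ with
$$
(1-c_i\sqrt{\lambda_i})^2-\Lambda c_i^2\le-\Lambda/(\lambda_i+w).
$$
We may take $c_i=\lambda_i^{-1/2}$ if $\lambda_i>0$, and any large $c_i$ otherwise. For an $L$-vector $v$, the $N$-vector $\hat v=(-\sum c_i(u_i^\dagger Yv)v_i,\ v)$ satisfies
$$
|X\hat v|^2-\Lambda|\hat v|^2\le|PYv|^2-|D^{1/2}Yv|^2\quad\text{whenever}\quad0\le D\le\sum_i{\Lambda\over\lambda_i+w}u_iu_i^\dagger .
$$
So if $X^\dagger X$ has at most $k$ eigenvalues in $[0,\Lambda]$, then
\begin{equation}\label{ev}
|PYv|\ge|D^{1/2}Yv|\quad\text{on a subspace of codimension at most }k.
\end{equation}

Let $\cE$ be spanned by the range of $P$ and the $u_i$ with $\lambda_i\le\gamma^2N$. The other $u_i$ contribute at most $\Lambda/\gamma^2=o(t^2/L)$ to the trace of the sum above. By Proposition \ref{P1}(a), we can take $D$ supported on $\cE$ with
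$$
\Tr D=(1-8\ep)t^2/L,\qquad\|D\|\le1/(\ep M^2)\le1 .
$$
Let $\cE'\subset\cE$ be flat of codimension at most $\delta L$. Apply Proposition \ref{P3} independently to the columns of $Y$, with $F=P_{\cE'}(P+D)P_{\cE'}$. This gives an $N\times L$ standard Gaussian matrix $G$. Outside an event of probability $2^Le^{-K\delta L^2}\le e^{-L^2}$, all but at most $\delta L$ columns of $F^{1/2}(Y-G)$ have squared norm at most $\delta^3L$. The matrix formed by these good columns has at most $\delta L$ singular values above $\delta\sqrt L$.

Restrict $v$ to vanish on the bad columns, to be orthogonal to the corresponding singular vectors, and to satisfy $(P_\cE-P_{\cE'})(Y-G)v=0$. These are at most $3\delta L$ conditions, and they imply $|(P+D)^{1/2}(Y-G)v|\le\delta\sqrt L|v|$. With (\ref{ev}) this gives
$$
|D^{1/2}Gv|\le|PGv|+2\delta\sqrt L|v|
$$
on a subspace of codimension at most $4\delta L$. Put $W=G^\dagger PG$ and $T=\min(G^\dagger DG,L)$, the minimum being applied to the eigenvalues. These matrices are independent. Squaring the last inequality shows that $W-T/(1+\delta)+4\delta L$ has at most $4\delta L$ negative eigenvalues. Lemma \ref{L3} therefore applies, conditionally on $T$.

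It remains to bound $\Tr T$ from below. For $M$ large, $\E\|D^{1/2}G\|\le C(\sqrt{\Tr D}+\sqrt{L\|D\|})\le\sqrt L/10$. Also $\Tr G^\dagger DG$ has mean $(1-8\ep)t^2$ and variance ${\rm O}(t^2)$. So the median of $\Tr T$ is at least $(1-9\ep)t^2$. By Mirsky's inequality for singular values, $\sqrt{\Tr T}$ is a $\|D\|^{1/2}$-Lipschitz function of $G$. Gaussian concentration gives $\Pr(\Tr T<(1-10\ep)t^2)\le e^{-c\ep^3M^2t^2}$. Altogether,
$$
H_N(k;4t^2)\le2e^{-c\ep^3M^2t^2}+e^{-c'\delta LN}+e^{-L^2}+\exp\Big(-{\beta(1-10\ep)\over2(1+\delta)}t^2+C\delta L^2\Big).
$$
For $M$ large the first three terms are ${\rm O}(e^{-2t^2})$. Let $N\to\infty$, then $\delta\to0$, then $\ep\to0$.
\end{pf}

\subsection{Lower bound}
\begin{prop}\label{P6}
If $t\to\infty$ and $t=o(N)$, then $\liminf t^{-2}\log H_N(0;4t^2)\ge-\beta/2$.
\end{prop}

\begin{pf}
Fix $\ep$ and then $\delta$ small. Put $L=\lceil(1+\ep)t/\sqrt\ep\,\rceil$ and $\ell=\lceil\delta L\rceil$. For $0\le\nu\le L$ define
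$$
w_\nu={\ep L^2\over N}\Big(1-\ep\,{L-\nu\over L}\Big),\qquad\Phi_\nu={2N\over L}\Big({L+\ell+1\over\nu+\ell+1}\Big)^6 .
$$
Then $w_0>\Lambda$, and $\Phi_\nu\le K_1N/L$ with $K_1=2(2/\delta)^6$. Call $X_j$ \emph{admissible} if $W_j>w_\nu$ and $\varphi_j(-w_\nu)\le\Phi_\nu$. In this case put
$$
V_\nu=-\log\det(1-w_\nu W_j^{-1})\le w_\nu\varphi_j(-w_\nu)\le K_1L .
$$

We will use Proposition \ref{P4} with constants $\eta,K$ depending only on $\ep,\delta$. It specifies a flatness parameter, and Proposition \ref{P2} then specifies $\gamma$ and $m$. With probability at least $e^{-L}-e^{-c'N}\ge e^{-2L}$, the matrix $A$ satisfies both the event of Proposition \ref{P1}(b) and the conclusion of Proposition \ref{P2} with $r=1$. Fix such an $A$. It is admissible, and
\begin{equation}\label{VL}
LV_L\le e^{13\sqrt\ep}\ep L^2\sim e^{13\sqrt\ep}(1+\ep)^2t^2 .
\end{equation}
We claim that for $1\le\nu\le L$ and $X_j$ admissible,
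\begin{equation}\label{step}
\E\big(e^{-\beta(\nu-1)V_{\nu-1}/2};\ X_{j+1}\text{ admissible}\,\big|\,X_j\big)\ge e^{-\beta\nu V_\nu/2-C\ell}.
\end{equation}
Iterating this gives $\Pr(W_N>\Lambda\,|\,A)\ge e^{-\beta LV_L/2-CL\ell}$. The proposition then follows from (\ref{VL}) on letting $N\to\infty$, $\delta\to0$ and $\ep\to0$ in turn.

To prove (\ref{step}), put $w=w_{\nu-1}$ and evaluate $\varphi=\varphi_j$, $\psi=\psi_j$, $b$ and $b'$ at $-w$. By (\ref{b}), $b=|Px|^2-w-x^\dagger Bx$ and $b'=1+x^\dagger\tilde Bx$, where
$$
B=\sum_i{w\over\lambda_i-w}u_iu_i^\dagger,\qquad\tilde B=\sum_i{\lambda_i\over(\lambda_i-w)^2}u_iu_i^\dagger .
$$
We have $\Tr B\le K_1L$, $\Tr\tilde B\le\varphi+w\psi$ and $\log\det(1+B)\le V_\nu$. When $b>0$,
\begin{equation}\label{Vs}
V_{\nu-1}=\log\det(1+B)+\log(|Px|^2/b).
\end{equation}
Let $\cE$ be spanned by the range of $P$ and the $u_i$ with $\lambda_i\le\gamma^2N$. Since $|A^\dagger v|\le|X_j^\dagger v|$, the space $\cE$ is flat and has dimension at most $m$. Split $B=B_0+B_1$ and $\tilde B=\tilde B_0+\tilde B_1$ according to $\cE\oplus\cE^\perp$. Outside an event of probability $e^{-cN}$ we have $|x|^2\le2N$. Since $L=o(N)$, this implies
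\begin{equation}\label{far}
w+x^\dagger B_1x\le w(1+4/\gamma^2)\le\ell,\qquad1+x^\dagger\tilde B_1x\le1+8/\gamma^2\le\Phi_\nu .
\end{equation}

Put $q_0=\Tr B_0(1+B_0)^{-1}\le K_1L$ and $p_0=q_0+\nu+5\ell$. Consider the compact set
$$
\cS=\{z\in\cE:\ |z^\dagger B_0z-q_0|\le\ell,\quad z^\dagger\tilde B_0z\le2\varphi,\quad p_0\le|Pz|^2\le p_0+1\}.
$$
Tilt the law of $g$ by the density $\det(1+B_0)^{\beta/2}e^{-\beta g^\dagger B_0g/2}$. Then $g^\dagger B_0g$ has mean $q_0$ and variance at most $2q_0=o(\ell^2)$, while $g^\dagger\tilde B_0g$ has mean at most $\varphi$. The first two conditions in $\cS$ thus have tilted probability at least $1/3$. Their untilted probability is at least $\frac13e^{-\beta(V_\nu-q_0+\ell)/2}$.

The third condition is independent of these. By Stirling's formula, the gamma density of $|Pg|^2$ at $p$ is at least $cp^{-1}(p/\nu)^{\beta\nu/2}e^{-\beta(p-\nu)/2}$. Consequently
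\begin{equation}\label{gS}
\Pr(P_\cE g\in\cS)\ge(p_0/\nu)^{\beta\nu/2}e^{-\beta V_\nu/2-C\ell}\ge e^{-KL},\qquad K=K_1+C .
\end{equation}

Apply Proposition \ref{P4} with $\eta\le\ep\delta/6$ sufficiently small and
$$
F={1\over3}\Big({P\over L}+{B_0\over K_1L}+{\tilde B_0\over\varphi+w\psi}\Big).
$$
Since $e^{-cN}=o(e^{-(K+1)L})$, we may impose (\ref{far}) as well. We obtain an event of probability at least $(p_0/\nu)^{\beta\nu/2}e^{-\beta V_\nu/2-C\ell}$ on which, by the triangle inequality,
$$
\big||Px|^2-p_0\big|\le\ell,\qquad x^\dagger B_0x\le q_0+2\ell,\qquad x^\dagger\tilde B_0x\le5\varphi+6\eta w\psi .
$$
On this event $b\ge\nu+\ell$ and $b'\le6\Phi_\nu+6\eta w\psi$. By (\ref{cx}), $\varphi\le\Phi_\nu-(\ep w_L/L)\psi$. Hence
$$
\varphi_{j+1}(-w)\le\Phi_\nu-{\ep w_L\over L}\psi+{6\Phi_\nu+6\eta w\psi\over\nu+\ell}\le\Phi_\nu\Big(1+{6\over\nu+\ell}\Big)\le\Phi_{\nu-1},
$$
so $X_{j+1}$ is admissible. Finally $|Px|^2/b\le(p_0+\ell)/(\nu+\ell)\le p_0/\nu$. By (\ref{Vs}), $V_{\nu-1}\le V_\nu+\log(p_0/\nu)$, and (\ref{step}) follows.
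\end{pf}

Propositions \ref{P5} and \ref{P6} together prove Theorem \ref{T1}.

\subsection{Range of validity}
We first deduce a Gaussian tail bound with no restriction on $t$.

\begin{cor}
For square $X$ and all $N$ and $t>0$, $\Pr(\sigma_{\min}(X)>t/\sqrt N)\le Ce^{-ct^2}$.
\end{cor}

\begin{pf}
Theorem \ref{T1} holds along arbitrary sequences. So there are $t_0,\delta>0$ such that the probability is at most $e^{-\beta t^2/4}$ for $t_0\le t\le\delta N$. The event implies $\|X\|_2^2>t^2$, which by (\ref{HW}) has probability at most $2e^{-ct^2}$ for $t\ge2N$. The remaining values of $t$ are covered by monotonicity and by adjusting $C$.
\end{pf}

\begin{prop}
Suppose $\xi$ has mean zero and variance one but is not subgaussian. Then there is a sequence with $t\to\infty$ and $t=o(N)$ along which $t^{-2}\log\Pr(\sigma_{\min}(X)>t/\sqrt N)\to0$.
\end{prop}

\begin{pf}
Fix $\ep>0$. Truncating and slightly reweighting the law of $\xi$ gives a centred law of bounded support, with density at most $1+\ep$. Under that law, the off-diagonal part of $X$ has norm at most $C_\ep\sqrt N$ with probability at least $1/2$. So under the original law this has probability at least $\frac12(1+\ep)^{-\beta N^2}$.

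As $\xi$ is not subgaussian, $\liminf_{u\to\infty}u^{-2}|\log\Pr(|\xi|>u)|=0$. Hence for arbitrarily large $N$, all diagonal entries exceed $(C_\ep+1)\sqrt N$ in modulus with probability at least $e^{-\ep N^2}$. The two events are independent, and together they give $\sigma_{\min}(X)\ge\sqrt N$. Take $t=\ep^{1/4}N$ and let $\ep\to0$.
\end{pf}

\subsection{The constant term}
We now prove Theorem \ref{T2}, so $X$ is $n\times N$ with $n-N$ fixed. Constants may depend on $n-N$. The following lemma replaces Section 2 in this regime.

\begin{lemma}\label{L4}
Let $A$ have $p$ columns and $p+d+{\rm O}(1)$ rows, with independent entries as in $X$ and $d$ large. Outside an event of probability $Cp^2\exp(-cd^{0.04})$,
$$
\big((A^\dagger A)^{-1}\big)_{il}=\delta_{il}/d+{\rm O}(d^{-1.48})\qquad\text{for all }i,l.
$$
\end{lemma}

\begin{pf}
For each pair of columns, choose a subspace orthogonal to the other $p-2$ columns and of the complementary dimension $d+{\rm O}(1)$. By (\ref{HW}) and polarization, the Gram matrix of the projections of the pair onto this subspace is $d+{\rm O}(d^{0.52})$. If this holds for all pairs, then $A$ has full rank, and the inverses of these Gram matrices are the $2\times2$ principal blocks of $(A^\dagger A)^{-1}$.
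\end{pf}

Let $L=\lfloor N^{1/100}\rfloor$, and write $H^G$ for $H$ in the case of Gaussian entries, with the same value of $n-N$. Call an event \emph{typical} if it fails with probability at most $\omega_L=C\exp(-L^{0.01})$.

\begin{prop}\label{P8}
With $\eta_L=CL^{-0.03}$, uniformly for $1/2\le s\le2L^{0.005}$,
$$
H^G_L(k;(1+\eta_L)s)-\omega_L\le H_N(k;s)\le H^G_L(k;(1-\eta_L)s)+\omega_L .
$$
\end{prop}

\begin{pf}
Write $X=[A,Y]$ as before, and let $P$ project onto the kernel of $A^\dagger$. By Lemma \ref{L4}, typically
\begin{equation}\label{tr}
\Tr(A^\dagger A)^{-1}=(1+{\rm O}(L^{-0.48}))N/L,\qquad\|(A^\dagger A)^{-1}\|\le CNL^{-1.48}.
\end{equation}
The same holds for each matrix $A_i$ obtained by deleting a row $a_i$ of $A$.

Put $w=L^5/N$ and $R=w(AA^\dagger+w)^{-1}$. By (\ref{tr}) and (\ref{HW}), typically
$$
R_{ii}^{-1}=1+a_i(A_i^\dagger A_i+w)^{-1}a_i^\dagger\ge L^{-4}a_i(A_i^\dagger A_i)^{-1}a_i^\dagger\ge cN/L^5 .
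$$
Let $\cE$ be spanned by the eigenvectors of $AA^\dagger$ with eigenvalue at most $w$. Since $P_\cE\le2R$, this space has dimension at most $CL^5$ and is $(L^{40},L^{-27})$-flat.

Condition on such an $A$, and couple the columns of $Y$ with those of a Gaussian matrix $G$ as in (\ref{e123}), taking $u_0=L$. We have $\Pr(\tau_1>u)\le Ce^{-c\sqrt u}$. Indeed, on this event either $|Z_1|$ exceeds $u^{1/4}$ before time $\tau_1$, or it stays below $u^{1/4}$ up to time $u$. Doob's inequality bounds the first possibility, and the Brownian small ball estimate bounds the second. So typically $e_2=0$. By (\ref{G}), typically all coordinates of $e_1$ and $e_3$ in an orthonormal basis of $\cE$ are at most $L^{-12}$. Thus typically $\|P_\cE(Y-G)\|\le CL^{-9}$, and also $\|P_\cE G\|\le CL^3$.

Put $\Lambda=s/4N$ and $\theta=s/4L$. By (\ref{tr}), $A^\dagger A>\Lambda$. So the number of eigenvalues of $X^\dagger X$ in $[0,\Lambda]$ equals the number of non-positive eigenvalues of the Schur complement
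$$
S=Y^\dagger PY-\Lambda-Y^\dagger BY,\qquad B=\sum_i{\Lambda\over\lambda_i-\Lambda}u_iu_i^\dagger .
$$
Here $\Tr B=\theta(1+{\rm O}(L^{-0.48}))$ and $\|B\|\le C\theta L^{-0.48}$. Split $B=B_0+B_1$ according to $\cE\oplus\cE^\perp$, so that $\|B_1\|\le2\theta L^{-4}$. By (\ref{HW}), the entries of $Y^\dagger B_1Y-\Tr B_1$ are typically ${\rm O}(\theta L^{-3/2})$. Hence, in operator norm,
$$
S=W-T+{\rm O}(\theta L^{-1/2}),\qquad W=G^\dagger PG,\quad T=G^\dagger B_0G+\Tr B_1 .
$$
The matrix $W$ has the Gaussian law which defines $H_L^G$, and is independent of $T$.

Let $V$ be spanned by the eigenvectors for the $d=\lceil L^{0.42}\rceil$ smallest eigenvalues of $W$. By (\ref{HW}) and a net argument, on any given $d'$-dimensional subspace the compression of $T-\Tr B$ has norm at most $C(\sqrt{d'\|B\|\Tr B}+d'\|B\|)$, outside an event of probability $2e^{-d'}$. Taking $d'=d$ and $d'=L$, typically
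$$
T_V=\theta(1+{\rm O}(L^{-0.03})),\qquad\|T\|\le C\theta L^{0.52},
$$
where the subscript denotes compression. Apply Lemma \ref{L4} to the principal submatrix of $W$ of size $L-d$. By interlacing, typically $W\ge cd^{1.48}/L\ge cL^{-0.38}$ on $V^\perp$. Since $T\ge0$,
$$
T\le(1+L^{-0.03})T_V\oplus(1+L^{0.03})T_{V^\perp}.
$$
The second block has norm at most $CsL^{-0.45}=o(L^{-0.38})$. So $S$ is bounded below by the direct sum of $W_V-(1+\eta_L)\theta$ and a positive definite matrix. Also $S_V\le W_V-(1-\eta_L)\theta$. The number of non-positive eigenvalues of $S$ therefore lies between the numbers of eigenvalues of $W$ in $[0,(1-\eta_L)\theta]$ and in $[0,(1+\eta_L)\theta]$.
\end{pf}

To complete the proof of Theorem \ref{T2}, apply Proposition \ref{P8} to Gaussian matrices of sizes $L,L^{100},L^{100^2},\dots$. The errors are summable, so $H^{\rm hard}$ obeys the same bounds in terms of $H^G_L$, with larger constants. Eliminating $H^G_L$ gives, for $1\le s\le N^{1/20000}$,
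\begin{equation}\label{sw}
H^{\rm hard}(k;(1+C\eta_L)s)-C\omega_L\le H_N(k;s)\le H^{\rm hard}(k;(1-C\eta_L)s)+C\omega_L .
\end{equation}

By (\ref{as}), $H^{\rm hard}(k;s)\ge e^{-Cs}$ for $s\ge1/2$. The additive errors in (\ref{sw}) are thus relatively small. In the variables $\log\lambda_l$, the density (\ref{pdf}) of the ordered eigenvalues is log-concave. By Pr\'ekopa's theorem and passage to the limit, $\log H^{\rm hard}(k;s)$ is a concave function of $\log s$. It is non-increasing and lies between $-Cs$ and $0$, so its slope is ${\rm O}(s)$. The dilations in (\ref{sw}) therefore change it by ${\rm O}(s\eta_L)=o(1)$. This proves Theorem \ref{T2}, with $c_0=1/20000$.

\end{document}
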